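\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Fit}{\mathbf{F}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Zen}{\mathbf{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hyp}{\mathcal{H}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\numberwithin{equation}{section}
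\title{Gluck's Conjecture over a Normal Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 20C15; Secondary 20C25, 20D10}
\keywords{Gluck's conjecture, relative character degrees, projective representations, Fitting subgroup, solvable linear groups}

\begin{abstract}
Let $N$ be a normal subgroup of a finite group $G$ with $G/N$ solvable, and let $F/N$ be the Fitting subgroup of $G/N$. We prove that every irreducible character $\theta$ of $N$ lies under an irreducible character $\chi$ of $G$ with $|G:F|\le(\chi(1)/\theta(1))^2$. The case $N=1$ is Gluck's conjecture, recently proved by Zhang. We deduce this from an inequality for subgroups: if $G$ is solvable, $L\le G$, and $b_\alpha(L)$ is the largest degree of an irreducible projective representation of $L$ with a given cocycle $\alpha$, then $|L:L\cap\Fit(G)|\le|G:L|\,b_\alpha(L)^2$. The proof uses no computer calculation and no classification of linear groups without a regular orbit.
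\end{abstract}

\maketitle

\section{Introduction}

Write $\Fit(G)$ for the Fitting subgroup of a finite group $G$, and $b(G)$ for the largest degree of an irreducible complex character of $G$. The following statement was conjectured by Gluck in 1985~\cite{Glu85} and proved by Zhang in 2026~\cite{Zha26}.

\begin{theorem}[Zhang]\label{thm:zhang}
If $G$ is a finite solvable group, then $|G:\Fit(G)|\le b(G)^2$.
\end{theorem}

In Clifford theory a character of a normal subgroup is usually prescribed in advance, and Theorem~\ref{thm:zhang} says nothing about the characters lying over it. Our main result shows that the same bound holds over every such character.

\begin{theorem}\label{thm:relative}
Let $N$ be a normal subgroup of a finite group $G$ such that $G/N$ is solvable, and let $F/N=\Fit(G/N)$. For every $\theta\in\Irr(N)$ there is a character $\chi\in\Irr(G)$ lying over $\theta$ such that
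$$|G:F|\le\left(\frac{\chi(1)}{\theta(1)}\right)^2.$$
\end{theorem}

The group $N$ is arbitrary, and $\theta$ need not be invariant or extendible. Taking $N=1$ gives Theorem~\ref{thm:zhang}. We also obtain two sharpenings of that inequality.

\begin{corollary}\label{cor:sharper}
If $G$ is a finite solvable group, then
$$|G:\Fit(G)|\,b(\Phi(G))^2\le b(G)^2
\quad\text{and}\quad
|G:\Fit(G)|\,|\Zen(G/\Fit(G))|\le b(G)^2.$$
\end{corollary}

Before Zhang's work, the conjecture was known for groups of odd order by Espuelas~\cite{Esp91}, for solvable groups with abelian Sylow $2$-subgroups by Dolfi and Jabara~\cite{DJ07}, and when $|\Fit(G)|$ is coprime to $6$ by Cossey, Halasi, Mar\'oti and Nguyen~\cite{CHMN15}. Gluck's original exponent $13/2$ had been lowered to $3$ by Moret\'o and Wolf~\cite{MW04}, and further by Yang~\cite{Yan20}. All these results concern the case $N=1$. Guralnick and Robinson~\cite{GR06} proved that the number $k(G)$ of conjugacy classes satisfies $k(G)^2\le|G|\,|\Fit(G)|$. As observed in~\cite{CHMN15}, this gives $|G:\Fit(G)|\le b(G)^4$, and the same argument gives Theorem~\ref{thm:relative} with exponent $4$. We know of no better published exponent for the relative problem.

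Zhang's proof factors out $\Phi(G)$ and chooses a character $\lambda$ of $V=\Fit(G)/\Phi(G)$ whose orbit is at least as large as every nilpotent subgroup of its stabiliser in $G/\Fit(G)$. The existence of $\lambda$ rests on a corrected form of the Holt--Yang classification of solvable quasi-primitive linear groups without a regular orbit, and on machine calculations. Two obstructions appear when $\theta$ is prescribed. One must pass to inertia subgroups, whose Fitting subgroups may be larger than that of $G/N$. Moreover, the cocycle attached to $\theta$ may be nondegenerate on $V$, and then there is no orbit to choose. We deal with both by carrying all subgroups and all cocycles through the induction. Theorem~\ref{thm:zhang} is not assumed.

\medskip
\noindent{\it Notation and terminology.} Groups and modules are finite, and our notation follows~\cite{Isa76}. A \emph{completely reducible} module is a direct sum of irreducible modules over prime fields, possibly of different characteristics. The stabiliser of a point $x$ in $H$ is $H_x$. A \emph{cocycle} of $L$ is an element $\alpha\in Z^2(L,\CC^\times)$, and we use the same letter for its restrictions. We write $\CC^\alpha L$ for the twisted group algebra, $\Irr(L,\alpha)$ for the set of its irreducible characters, and $b_\alpha(L)$ for the largest of their degrees. For a permutation $g$, we write $z(g)$ for its number of cycles, fixed points included.

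\begin{definition}\label{def:m}
For a group $G$, let $m(G)$ be the maximum of $|L|/b_\alpha(L)$ over all subgroups $L\le G$ and all cocycles $\alpha$ of $L$. Set $\mu(G)=m(G)^2/|G|$.
\end{definition}

The central result of the paper is the following inequality. It is in the spirit of the measuring argument of Chermak and Delgado~\cite{CD89}, which implies that $|L|^2\le|G|\,|\Fit(G)|$ for abelian subgroups $L$.

\begin{theorem}\label{thm:subgroup}
If $G$ is solvable and $L\le G$, then $m(L)^2\le|G|\,|L\cap\Fit(G)|$. In particular, every cocycle $\alpha$ of $L$ satisfies
$$|L:L\cap\Fit(G)|\le|G:L|\,b_\alpha(L)^2.$$
\end{theorem}

For a Frobenius complement $L$ in $\AGL(1,q)$ the last inequality reads $q-1\le q$. Hence the factor $|G:L|$ cannot be replaced by a smaller power, or a smaller constant multiple, of itself.

We prove Theorem~\ref{thm:subgroup} together with two statements about linear groups. The first is auxiliary. It is weaker than the inequality $k(H)\le|V|$ asked for by Guralnick and Mar\'oti~\cite{GM13}, and we prove it directly. The second takes the place of Zhang's abundance theorem~\cite[Theorem~1.4]{Zha26}.

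\begin{theorem}\label{thm:linear}
If a solvable group $H$ acts faithfully and completely reducibly on $V$, then $\mu(H)\le|V|$.
\end{theorem}

\begin{theorem}\label{thm:orbit}
If a solvable group $H$ acts faithfully and completely reducibly on $V$, then some $v\in V$ satisfies $m(H_v)^2\le|H:\Zen(H)|$.
\end{theorem}

Two questions are not settled here. We do not determine the least possible exponent in Theorem~\ref{thm:relative}. We also do not know whether solvability can be dropped when the Fitting subgroup is replaced by the generalised Fitting subgroup. For arbitrary quotients we prove only Corollary~\ref{cor:general}.

\medskip
\noindent{\it Organisation of the paper.} Section~\ref{sec:reduction} derives Theorem~\ref{thm:relative} from Theorem~\ref{thm:subgroup} and sets up the induction. Sections~\ref{sec:cycles} and~\ref{sec:primitive} contain estimates for nilpotent permutation groups and for primitive linear groups. These are combined in Section~\ref{sec:imprimitive} to give the inductive step for Theorem~\ref{thm:linear}. Section~\ref{sec:orbit} gives the step for Theorem~\ref{thm:orbit}, and Section~\ref{sec:proof} closes the induction.

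\section{Reduction to projective representations}\label{sec:reduction}

We use the following form of Clifford theory. Let $\alpha$ be a cocycle of $L$, let $M\trianglelefteq L$, and let $\theta\in\Irr(M,\alpha)$ have inertia group $I$. There is a cocycle $\gamma$ of $I/M$ such that the members of $\Irr(L,\alpha)$ lying over $\theta$ have the degrees
\begin{equation}\label{eq:degrees}
|L:I|\,\theta(1)\,\xi(1),\qquad \xi\in\Irr(I/M,\gamma).
\end{equation}
For $\alpha=1$ see \cite[Theorem~6.11 and Chapter~11]{Isa76}. The general case follows by passing to a central extension of $L$. Taking $\xi$ of largest degree gives
\begin{equation}\label{eq:clifford}
\frac{|L|}{b_\alpha(L)}\le\frac{|M|}{\theta(1)}\,m(I/M).
\end{equation}

The first two parts of the next lemma parallel Gallagher's inequalities for class numbers~\cite{Gal70}.

\begin{lemma}\label{lem:basic}
Let $G$ be a group.
\begin{enumerate}
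\item If $L\le G$, then $m(L)\le m(G)$.
\item If $N\trianglelefteq G$, then $m(G)\le m(N)m(G/N)$ and $\mu(G)\le\mu(N)\mu(G/N)$.
\item We have $\mu(G)\le k(G)\le|G|$. If $G$ is nonabelian, then $\mu(G)\le|G|/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(1) is immediate. For~(2), apply \eqref{eq:clifford} with $M=L\cap N$ and $\theta$ of largest degree, and note that $I/M$ embeds in $G/N$.

For~(3), the algebra $\CC^\alpha L$ has at most $k(L)$ simple modules, so $|L|^2/b_\alpha(L)^2\le|L|k(L)$. The right side counts the commuting pairs in $L$, and is therefore at most $|G|k(G)$. If $G$ is nonabelian, then no $\CC^\alpha G$ is commutative, so $b_\alpha(G)\ge2$. Proper subgroups have order at most $|G|/2$, and hence $m(G)\le|G|/2$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $N\trianglelefteq G$ and $\theta\in\Irr(N)$. Then some $\chi\in\Irr(G)$ lying over $\theta$ satisfies
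$$\left(\frac{\chi(1)}{\theta(1)}\right)^2\ge\frac{|G:N|}{\mu(G/N)}.$$
In particular, Theorem~\ref{thm:subgroup} implies Theorem~\ref{thm:relative}.
\end{lemma}

\begin{proof}
By \eqref{eq:degrees} we may choose $\chi$ with
$$\chi(1)/\theta(1)=|G:I|\,b_\gamma(I/N)\ge|G:N|/m(G/N).$$
Squaring gives the inequality. If $G/N$ is solvable, then Theorem~\ref{thm:subgroup} gives $\mu(G/N)\le|\Fit(G/N)|$.
\end{proof}

For a positive integer $s$, let $\Hyp(s)$ be the assertion that Theorem~\ref{thm:subgroup} holds for all solvable groups of order at most $s$. Under $\Hyp(s)$, every such group $X$ satisfies
\begin{equation}\label{eq:fitting}
\mu(X)\le|\Fit(X)|.
\end{equation}

\section{Cycles in nilpotent permutation groups}\label{sec:cycles}

The case $t=c=1$ of the following lemma is a weak form of Dixon's bound~\cite{Dix67} on the order of a nilpotent permutation group.

\begin{lemma}\label{lem:cycles}
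Let $t$ and $c$ be real numbers with $1\le c<2$ and $t(2-c)\ge2c-1$. If $K\le S_n$ is nilpotent, then
$$\sum_{g\in K}t^{z(g)}c^{\,n-z(g)}\le(t+1)^n.$$
In particular, $|K|\le2^n$.
\end{lemma}

\begin{proof}
Put $u=t/c$ and $a=1/c$. Then $1/2<a\le1$ and $(2a-1)u\ge2a-a^2$, so $u\ge1$. Writing $S(K)=\sum_{g\in K}u^{z(g)}$, we must show that $S(K)\le(u+a)^n$.

We first check that
\begin{equation}\label{eq:binomial}
x^r+(r-1)x+ra\le(x+a)^r\qquad(x\ge u,\ r\ge2).
\end{equation}
For $r=2$ this says $(2a-1)x\ge2a-a^2$, which holds. Now multiply the left side for $r$ by $x+a$ and subtract the left side for $r+1$. The result is
$$ax^r+(x+a-1)\bigl((r-1)x+ra\bigr)-(x+a)\ge ax+a(x+2a)-(x+a)=(2a-1)(x+a)>0.$$
This proves \eqref{eq:binomial} by induction on $r$.

The function $S$ increases with $K$ and is multiplicative over direct products acting on disjoint sets. A transitive nilpotent group lies in an iterated wreath product of cyclic groups of prime order. It is therefore enough to show that such a wreath product $K$, of degree $n$, satisfies
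$$S(K)+a|K|\le(u+a)^n.$$
Equality holds for $n=1$. Suppose that the inequality holds for $K$, let $r$ be prime, and set $K_1=K\wr C_r$ and $x=S(K)/|K|\ge u$. An element outside the base group has as many cycles as its cycle product in $K$. Hence $S(K_1)=S(K)^r+(r-1)|K|^{r-1}S(K)$, and \eqref{eq:binomial} gives
\begin{equation*}
S(K_1)+a|K_1|=|K|^r\bigl(x^r+(r-1)x+ra\bigr)\le\bigl(S(K)+a|K|\bigr)^r\le(u+a)^{nr}.\qedhere
\end{equation*}
\end{proof}

\section{Primitive linear groups}\label{sec:primitive}

Throughout this section, $J$ is a solvable irreducible primitive subgroup of $\GL(W)$, where $W$ is an $\FF_p$-space. Fix a maximal abelian normal subgroup $Z$ of $J$, and set $C=\Cen_J(Z)$. The following description is classical (compare \cite[Chapter~I]{MW93}), and we include the short proof.

\begin{lemma}\label{lem:structure}
The algebra $\FF=\FF_p[Z]$ is a field, of order $Q=p^f$ say, and $J/C$ embeds in $\Gal(\FF/\FF_p)$. There is an integer $e$ such that $|\Fit(C):Z|=e^2$, every prime divisor of $e$ divides $Q-1$, and $|W|\ge Q^e$. If $e=1$, then $C=Z$. If $e=2$, then $\Fit(C)$ is nonabelian and $C/Z$ is isomorphic to $V_4$, $A_4$ or $S_4$.
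\end{lemma}

\begin{proof}
By primitivity $Z$ acts homogeneously, so $\FF$ is a field. The group $J$ acts on $\FF$ by conjugation with kernel $C$.

By maximality, $Z$ contains every abelian normal subgroup of $J$ that lies in $C$. Hence $\Zen(\Fit(C))=Z$. If $\Fit(C)$ had class $d\ge3$, then the term $\gamma_{d-1}$ of its lower central series would be abelian and hence central, which is impossible. Thus commutation is a nondegenerate alternating form on the abelian group $\Fit(C)/Z$, with values in the cyclic group $Z$. It follows that $|\Fit(C):Z|=e^2$, where every prime divisor of $e$ divides $|Z|$. The $\FF$-span of $\Fit(C)$ is then central simple of dimension $e^2$, so it is the algebra of $e\times e$ matrices over $\FF$. Hence $|W|\ge Q^e$.

The remaining assertions hold because $\Fit(C)/Z=\Fit(C/Z)$ contains its centraliser in $C/Z$.
\end{proof}

\subsection{The case $e>1$}

\begin{lemma}\label{lem:slack}
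Assume $\Hyp(s)$. If $|J|\le s$ and $e>1$, then $\mu(L)\le|W|/2$ for every subnormal subgroup $L$ of $J$.
\end{lemma}

\begin{proof}
Since $J$ is irreducible, $\Fit(J)$ is a $p'$-group. Writing $f'$ for the $p'$-part of $f$, we obtain from \eqref{eq:fitting} that
$$\mu(L)\le|\Fit(L)|\le|\Fit(J)|\le f'e^2(Q-1).$$
It therefore suffices that
\begin{equation}\label{eq:crude}
2f'e^2(Q-1)\le Q^e.
\end{equation}
Suppose that $e\ge4$. For $Q=3$ the inequality is $4e^2\le3^e$, which holds. For $Q\ge4$ it follows from $2f\le Q$ and $e^2\le Q^{e-2}$. Suppose that $e=3$. For $Q=4$ it reads $54\le64$, and for $Q\ge7$ it follows from $18f\le Q^2$. If $e=2$, then $Q$ is odd, and \eqref{eq:crude} holds whenever $8f\le Q+1$. This leaves $e=2$ and $Q\in\{3,5,9\}$.

In these cases $Z$ is a $2$-group. Set $M=L\cap C$ and $\overline M=MZ/Z$. As $\overline M$ is subnormal in $C/Z$, it is one of $1$, $C_2$, $V_4$, $A_4$ and $S_4$. We claim that $\mu(M)\le2|Z|$, and use Lemma~\ref{lem:basic} throughout.

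If $|\overline M|\le2$, then $\mu(M)\le|M|\le2|Z|$. If $\overline M=V_4$, then $M$ is nonabelian and $\mu(M)\le|M|/4\le|Z|$. If $\overline M=S_4$, then the same estimate for $M\cap\Fit(C)$ gives $\mu(M)\le|Z|\,\mu(S_3)\le3|Z|/2$.

Finally, let $\overline M=A_4$. Then $O^2(M)$ is a stem extension of $A_4$ with nonabelian Sylow $2$-subgroup, so it is $\SL(2,3)$, and its index in $M$ is at most $|Z|/2$. The group $\SL(2,3)$ has trivial Schur multiplier, has a character of degree $3$, and has no proper subgroup of order greater than $8$. Hence $\mu(\SL(2,3))=8/3$ and $\mu(M)\le4|Z|/3$. This proves the claim.

Consequently $\mu(L)\le f\mu(M)\le2f(Q-1)$. For $Q=3,5,9$ this number is $4,8,32$ respectively, which is at most $Q^2/2$.
\end{proof}

\subsection{The semilinear case}

Suppose now that $e=1$, so that $J/Z$ embeds in $\Gal(\FF/\FF_p)$. Set
\begin{equation}\label{eq:tc}
t=Q-1,\qquad
c=\begin{cases}3/2&\text{if $f=2$ and $p$ is odd},\\ 2f/(f+1)&\text{otherwise}.\end{cases}
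\end{equation}
These numbers satisfy the hypotheses of Lemma~\ref{lem:cycles}. Indeed, the condition there reads $t\ge4$ in the first case and $2t\ge3f-1$ in the second.

If an element $g$ normalises a group $M$, let $i(M,g)$ be the number of conjugacy classes of $M$ fixed by $g$. Counting fixed classes in an imprimitive group is a method used by Keller for the $k(GV)$-problem~\cite{Kel06}. For $g\in J\wr S_n$, we write $z(g)$ for the number of cycles of its image in $S_n$.

\begin{lemma}\label{lem:fixed}
Suppose that $e=1$. If $M\le J^n$ is normalised by $g\in J\wr S_n$, then
$$i(M,g)\le t^{z(g)}c^{\,n-z(g)}.$$
\end{lemma}

\begin{proof}
The number of commuting pairs in $M\times Mg$ is $|M|\,i(M,g)$. Let $M_1\le M$ be normal in $\langle M,g\rangle$. A product of cosets $M_1x\times M_1y$ contains at most
$$\sum_{y'\in M_1y}|\Cen_{M_1}(y')|=|M_1|\,i(M_1,y)$$
commuting pairs. Hence $i(M,g)\le i(M/M_1,g)\max_{y\in Mg}i(M_1,y)$. Take $M_1$ to be the kernel of the projection onto the coordinates of one cycle of $g$. By induction on $z(g)$, we may assume that $g$ induces an $n$-cycle. We must show that $i(M,g)\le tc^{\,n-1}$.

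Set $D=M\cap Z^n$, and let $x\in M$ and $y\in Mg$ commute. The commuting pairs in $Dx\times Dy$ correspond to the kernel of a homomorphism $D\times D\to D$ with image $[D,x][D,y]$. Their number is therefore $|D|\,j(x,y)$, where
$$j(x,y)=|D:[D,x][D,y]|.$$
Thus
\begin{equation}\label{eq:count}
i(M,g)=\frac1{|M:D|}\sum j(x,y),
\end{equation}
where the sum is over the products $Dx\times Dy\subseteq M\times Mg$ that contain a commuting pair.

The group $J/Z$ is abelian and $y$ permutes the coordinates transitively. Hence all coordinates of $x$ induce the same automorphism $\sigma$ of $\FF$, and $\sigma$ determines $Dx$. Let $t_\sigma$ be the order of the multiplicative group of the fixed field of $\sigma$. Then $D/[D,x]$ has at most $n$ generators and has exponent dividing $t_\sigma$. Also $|D:[D,y]|=|\Cen_D(y)|$, and projection onto one coordinate embeds $\Cen_D(y)$ in $Z$. Therefore
$$j(x,y)\ \text{ divides }\ \gcd(t,t_\sigma^{\,n}).$$

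Let $\sigma\ne1$. In the second case of \eqref{eq:tc} we have
\begin{equation}\label{eq:zsig}
j(x,y)\le t/(f+1).
\end{equation}
Indeed, if $Q\ne64$, then Zsigmondy's theorem gives a prime divisor $r\equiv1\pmod f$ of $t$ that does not divide $t_\sigma$. If $Q=64$, then $t_\sigma\in\{1,3,7\}$ and $j(x,y)\le9$. In the first case of \eqref{eq:tc} we have $t_\sigma=p-1$. Then \eqref{eq:zsig} still holds for $n=1$, while $j(x,y)\le t/2$ for $n=2$ because $(p-1)^2<t$.

Suppose that $n=1$. Since $i(M,g)\le i(M,1)$, we may take $g=1$. Put $h=|M:D|\le f$. By symmetry, \eqref{eq:zsig} holds unless both $x$ and $y$ lie in $D$. Hence \eqref{eq:count} gives
$$i(M,1)\le\frac1h\left(t+(h^2-1)\frac t{h+1}\right)=t.$$

Suppose that $n\ge2$. There are $|M:D|$ cosets $Dy$, and for each of them at most $f$ choices of $\sigma$. In the second case of \eqref{eq:tc} this gives
$$i(M,g)\le t+(f-1)t/(f+1)=tc.$$
In the first case it gives $i(M,g)\le3t/2=tc$ for $n=2$, and $i(M,g)\le2t\le tc^2$ for $n\ge3$.
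\end{proof}

\section{Imprimitive modules}\label{sec:imprimitive}

We now combine the estimates above. The argument allows a single summand, so it covers primitive modules as well.

\begin{proposition}\label{prop:linear}
If $\Hyp(s)$ holds, then Theorem~\ref{thm:linear} holds whenever $|H|\le s$.
\end{proposition}

\begin{proof}
We use induction on $|V|$, the case $V=0$ being trivial. Suppose that $V=W\oplus U$ with $W$ and $U$ nonzero submodules, and set $K=\Cen_H(W)$. By Clifford's theorem, $K$ acts faithfully and completely reducibly on $U$. Hence $\mu(H)\le\mu(K)\mu(H/K)\le|U|\,|W|$.

We may therefore assume that $V$ is irreducible. Choose a system of imprimitivity $V=W_1\oplus\cdots\oplus W_n$ with $n\ge1$ as large as possible. The group $J$ induced on $W=W_1$ by its stabiliser is irreducible and primitive, and $H$ embeds in $J\wr S_n$. Set $B=H\cap J^n$, $T=H/B\le S_n$ and $K=\Fit(T)$. We use the notation of Section~\ref{sec:primitive} for $J$.

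Suppose first that $e>1$. We filter $B$ as in the coordinate chains of \cite[Section~3]{Zha26}. Let $B_0=B$, and let $B_i$ be the kernel of $B_{i-1}$ on $W_i$. Then $B_{i-1}/B_i$ is isomorphic to a normal subgroup of the group induced by $B$ on $W_i$, and hence to a subnormal subgroup of $J$. Lemma~\ref{lem:slack} gives $\mu(B)\le(|W|/2)^n$. By \eqref{eq:fitting} and Lemma~\ref{lem:cycles}, we have $\mu(T)\le|K|\le2^n$. Thus $\mu(H)\le|V|$.

Now suppose that $e=1$. Let $L\le H$, let $\alpha$ be a cocycle of $L$, and set $M=L\cap B$. Regard $L/M$ as a subgroup of $T$. For $\theta\in\Irr(M,\alpha)$, let $T_\theta\le L/M$ be the image of its inertia group. By $\Hyp(s)$ we have $m(T_\theta)^2\le|T|\,|T_\theta\cap K|$. Since $|M|\,|T|\le|H|$, inequality \eqref{eq:clifford} yields
$$\frac{|L|^2}{b_\alpha(L)^2\,|H|}\le\frac{|M|}{\theta(1)^2}\,|T_\theta\cap K|.$$
Multiply by $\theta(1)^2/|M|$ and sum over $\theta$. These weights have sum $1$, so
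\begin{equation}\label{eq:average}
\frac{|L|^2}{b_\alpha(L)^2\,|H|}\le\sum_{g\in K\cap(L/M)}\bigl|\{\theta\in\Irr(M,\alpha):\theta^g=\theta\}\bigr|.
\end{equation}

The term indexed by $g$ is the trace of $g$ on the centre of $\CC^\alpha M$. This centre has a basis of twisted class sums, at most one for each class of $M$. In this basis $g$ acts by a monomial matrix of finite order, so the trace is at most the number of classes fixed by $g$. By Lemmas~\ref{lem:fixed} and~\ref{lem:cycles}, the right side of \eqref{eq:average} is therefore at most
$$\sum_{g\in K}t^{z(g)}c^{\,n-z(g)}\le(t+1)^n=Q^n\le|V|.$$
As $L$ and $\alpha$ were arbitrary, $\mu(H)\le|V|$.
\end{proof}

\section{Vectors with small stabilisers}\label{sec:orbit}

The factor $|\Zen(H)|$ in Theorem~\ref{thm:orbit} is what makes the induction work: an abelian normal subgroup is central in its centraliser, and its order pays for the automorphisms induced on it. The only other configuration is treated in the next lemma.

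\begin{lemma}\label{lem:point}
Assume $\Hyp(s)$. Let $W$ be an $\FF_q$-space of dimension $e>1$, and let $A\le\GL(W)$ have centre $Z=\FF_q^\times$. Suppose that $E=A/Z$ is an elementary abelian $r$-group of order $e^2$. Let $T\le\PGL(W)$ be a solvable group of order at most $s$ in which $E$ is a self-centralising minimal normal subgroup. Then some $1$-space $x$ of $W$ satisfies $m(T_x)^2\le|T|$.
\end{lemma}

\begin{proof}
We have $E=\Fit(T)$, so $\Hyp(s)$ gives $m(T_x)^2\le|T|\,|E_x|$. We are therefore done if $E_x=1$ for some $x$.

Commutation is a nondegenerate alternating form on $E$, and $r$ divides $q-1$. If $a\in A\setminus Z$, then $a^r\in Z$, and $a$ is conjugate in $A$ to its multiples by the $r$th roots of unity. Hence $a$ has either no eigenvalue in $\FF_q$, or $r$ eigenspaces of dimension $e/r$. Counting over the subgroups of order $r$ in $E$, we find a $1$-space with $E_x=1$ provided that
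$$\frac{e^2-1}{r-1}\cdot r\,(q^{e/r}-1)<q^e-1.$$
For odd $r$ this follows from $\frac32(e^2-1)<4^{2e/3}\le q^{e-e/r}$. For $r=2$ it reads $2(e^2-1)<q^{e/2}+1$, which fails only for
$$(e,q)\in\{(2,3),(2,5),(4,3),(4,5),(8,3)\}.$$

If $q=3$, then $A$ is extraspecial, and an element with an eigenvalue in $\FF_3$ has square $1$. When $(e,q)=(8,3)$, at most $35$ nontrivial elements of $E$ lift to involutions. Each fixes $80$ of the $3\,280$ subspaces of dimension $1$, so again $E_x=1$ for some $x$.

In the other four cases we claim that $|E_x|\le2$ for some $x$. The preimage of $E_x$ in $A$ has a common eigenvector, so $E_x$ is totally isotropic. This proves the claim for $e=2$. Let $e=4$. A totally isotropic subgroup of order $4$ fixes at most four $1$-spaces, because $A$ permutes the four possible common eigenspaces of its preimage transitively. There are $15$ such subgroups. When $q=3$, only those with elementary abelian preimage fix a $1$-space, and there are at most $6$ of these. The claim follows from $60<156$ for $q=5$, and from $24<40$ for $q=3$.

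We may now assume that $E_x=\langle y\rangle$ has order $2$. Set $S=T/E$, a group acting faithfully and irreducibly on $E$. The group $T_x$ centralises $y$, so $m(T_x)^2\le4m(S_y)^2$. If $e=2$, then $S$ is $C_3$ or $S_3$, and
$$4m(S_y)^2\le4|S_y|^2\le4|S|=|T|.$$
If $e=4$, then $S\le\Sp(4,2)$, so $S_y$ lies in $C_2\times S_4$. Hence $\mu(S_y)\le16$ by \eqref{eq:fitting}. The orbit of $y$ spans $E$, so $|S:S_y|\ge4$. Therefore $4m(S_y)^2\le64|S_y|\le16|S|=|T|$.
\end{proof}

\begin{proposition}\label{prop:orbit}
If $\Hyp(s)$ holds, then Theorem~\ref{thm:orbit} holds whenever $|H:\Zen(H)|\le s$.
\end{proposition}

\begin{proof}
We use induction on $|H:\Zen(H)|$, and then on $|V|$. The case $V=0$ is trivial.

Suppose that $V=W\oplus U$ with $W$ and $U$ nonzero submodules. We argue as in \cite[Lemma~2.3]{Zha26}. Set $K=\Cen_H(W)$ and $\overline H=H/K$. Then
$$|K:\Zen(K)|\,|\overline H:\Zen(\overline H)|\le|H:\Zen(H)|.$$
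Choose $w\in W$ for $\overline H$ and $u\in U$ for $K$ by induction. The stabiliser $H_{w+u}$ meets $K$ in $K_u$ and maps into $\overline H_w$. By Lemma~\ref{lem:basic}, $v=w+u$ has the required property.

Now let $V$ be irreducible, and set $\FF=\End_H(V)$. Replacing $H$ by $H\FF^\times$ leaves $|H:\Zen(H)|$ unchanged and can only enlarge stabilisers. We may thus assume that $Z=\Zen(H)$ equals $\FF^\times$. If $H=Z$, any nonzero vector will do. Otherwise let $A/Z$ be a minimal normal subgroup of $H/Z$, and set
$$C=\Cen_H(A),\qquad D=\Cen_H(A/Z),\qquad T=H/C.$$
Commutation embeds $D/C$ as an $H$-submodule of $\Hom(A/Z,Z)$. As $Z$ is cyclic, the latter module is either zero or the dual of $A/Z$. Hence one of the following holds.
\begin{enumerate}
\item We have $D=C$, and $T$ acts faithfully and irreducibly on $A/Z$.
\item The group $D/C$ has order $|A:Z|$ and is a self-centralising minimal normal subgroup of $T$. In particular, it equals $\Fit(T)$.
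\end{enumerate}
Since $|T|\le s$, Proposition~\ref{prop:linear} in the first case and \eqref{eq:fitting} in the second give $\mu(T)\le|A:Z|$.

Suppose that $A$ is abelian. Then $A\le\Zen(C)$, and $C$ acts completely reducibly on $V$. Induction gives $v\in V$ with $m(C_v)^2\le|C:A|$. Hence
$$m(H_v)^2\le m(C_v)^2\,m(T)^2\le|C:A|\,|T|\,|A:Z|=|H:Z|.$$

Suppose that $A$ is nonabelian. Then $\Zen(A)=Z$ and $|A:Z|=e^2$ for some $e>1$, and (2) holds with $D=AC$. The $\FF$-span of $A$ is the algebra of $e\times e$ matrices over $\FF$. Thus $V=W\otimes_\FF U$, where $\dim W=e$ and $A$ acts on the first factor. By the Skolem--Noether theorem, every element of $H$ has the form $h_1\otimes h_2$, and taking $h_1$ embeds $T$ in $\PGL(W)$. The group $C$ acts faithfully and completely reducibly on $U$.

By induction there is $u\in U$ with $m(C_u)^2\le|C:Z|$. We may take $u\ne0$, since the zero vector has the largest stabiliser. Lemma~\ref{lem:point} gives a $1$-space $x=\langle w\rangle$ of $W$ with $m(T_x)^2\le|T|$. The stabiliser of $v=w\otimes u$ meets $C$ in $C_u$ and maps into $T_x$. Therefore $m(H_v)^2\le|C:Z|\,|T|=|H:Z|$.
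\end{proof}

\section{Proof of the subgroup theorem and of the relative bound}\label{sec:proof}

We first treat proper subgroups. The idea is to apply Theorem~\ref{thm:linear} to the sections of $G$ that the subgroup avoids.

\begin{lemma}\label{lem:proper}
Assume $\Hyp(s)$. If $G$ is solvable and $L\le G$ has order at most $s$, then $m(L)^2\le|G|\,|L\cap\Fit(G)|$.
\end{lemma}

\begin{proof}
Let $1=G_0<\cdots<G_d=G$ be a chief series, and consider the $L$-modules
$$U_i=G_i/(L\cap G_i)G_{i-1}.$$
The product of their orders is $|G:L|$. Let $U$ be the direct sum of all their composition factors, counted with multiplicity, and set $K=\Cen_L(U)$. Proposition~\ref{prop:linear} gives $\mu(L/K)\le|U|=|G:L|$.

We claim that $\Fit(K)\le\Fit(G)$. Let $P=O_p(K)$, so that $P\trianglelefteq L$, and let $G_i/G_{i-1}$ have order prime to $p$. Then
$$[P,L\cap G_i]\le P\cap G_i\le G_{i-1}.$$
Thus $P$ centralises $(L\cap G_i)G_{i-1}/G_{i-1}$, and it also centralises every composition factor of $U_i$. By coprime action, $P$ centralises $G_i/G_{i-1}$.

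Hence $P$ lies in the intersection $X$ of the centralisers of the $p'$-chief factors of $G$. For each prime $r\ne p$, the normal subgroup $X$ centralises all $r$-chief factors, and so has a normal $r$-complement \cite[VI.5.4]{Hup67}. The intersection of these complements is a normal Sylow $p$-subgroup of $X$. Therefore $P\le O_p(G)$, which proves the claim.

By \eqref{eq:fitting} we now have $\mu(K)\le|L\cap\Fit(G)|$. It follows that
\begin{equation*}
m(L)^2\le|L|\,\mu(K)\,\mu(L/K)\le|G|\,|L\cap\Fit(G)|.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroup}]
Let $G$ be a counterexample of least order, and set $V=\Fit(G)$. Then $G\ne V$, and $\Hyp(|G|-1)$ holds. By Lemma~\ref{lem:proper} the theorem holds for all proper subgroups $L$ of $G$. Hence some cocycle $\alpha$ of $G$ satisfies
\begin{equation}\label{eq:counter}
|G|^2/b_\alpha(G)^2>|G|\,|V|.
\end{equation}

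By Lemma~\ref{lem:basic}(2) and \eqref{eq:fitting}, no normal subgroup $N$ with $1<N<G$ satisfies
\begin{equation}\label{eq:split}
|\Fit(N)|\,|\Fit(G/N)|=|V|.
\end{equation}
In particular $\Phi(G)=1$. By Gasch\"utz's theorems \cite[III.4.2--4.5]{Hup67}, $G=V\rtimes H$, where $V$ is a faithful completely reducible $H$-module. If $V=V_1\times V_2$ with nontrivial normal subgroups $V_1$ and $V_2$, then $N=V_2\Cen_H(V_1)$ is normal in $G$, with $\Fit(N)=V_2$ and $\Fit(G/N)\cong V_1$. This would give \eqref{eq:split}. Hence $V$ is irreducible, of characteristic $p$ say.

The form $(u,v)\mapsto\alpha(u,v)/\alpha(v,u)$ on $V$ is alternating and $H$-invariant, so it is either nondegenerate or trivial.

Suppose that it is nondegenerate. Then $\CC^\alpha V$ is a full matrix algebra, and its unique irreducible character has degree $|V|^{1/2}$. By \eqref{eq:clifford} and Proposition~\ref{prop:linear},
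$$|G|^2/b_\alpha(G)^2\le|V|\,m(H)^2\le|V|^2|H|,$$
contrary to \eqref{eq:counter}.

Suppose that it is trivial. Then $\CC^\alpha V$ is commutative, and $\Lambda=\Irr(V,\alpha)$ consists of $|V|$ characters of degree $1$. The dual module $\widehat V=\Irr(V)$ acts regularly on $\Lambda$ by multiplication. This makes $\Lambda$ an affine space over $\FF_p$ on which $H$ acts by affine maps.

The nontrivial $p'$-group $\Fit(H)$ has a fixed point in $\Lambda$, obtained by averaging an orbit. This point is unique, because $\Fit(H)$ fixes no nontrivial element of the faithful irreducible module $\widehat V$. It is therefore fixed by $H$, and so $\Lambda\cong\widehat V$ as $H$-sets. Proposition~\ref{prop:orbit} now gives $\lambda\in\Lambda$ with $m(H_\lambda)^2\le|H|$. By \eqref{eq:clifford},
$$|G|^2/b_\alpha(G)^2\le|V|^2\,m(H_\lambda)^2\le|V|^2|H|,$$
again contrary to \eqref{eq:counter}.
\end{proof}

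Thus $\Hyp(s)$ holds for every $s$. Theorems~\ref{thm:linear} and~\ref{thm:orbit} follow from Propositions~\ref{prop:linear} and~\ref{prop:orbit}, and Theorem~\ref{thm:relative} follows from Lemma~\ref{lem:reduction}.

\begin{proof}[Proof of Corollary~\ref{cor:sharper}]
For the first inequality, apply Theorem~\ref{thm:relative} to a character of largest degree of $N=\Phi(G)$, using $\Fit(G/\Phi(G))=\Fit(G)/\Phi(G)$.

For the second, the group $H=G/\Fit(G)$ acts faithfully and completely reducibly on $\Irr(\Fit(G)/\Phi(G))$. Theorem~\ref{thm:orbit} gives a linear character $\lambda$ of $\Fit(G)$ with $m(H_\lambda)^2\le|H:\Zen(H)|$. By \eqref{eq:clifford},
$$b(G)^2\ge|H|^2/m(H_\lambda)^2\ge|H|\,|\Zen(H)|,$$
as required.
\end{proof}

\begin{corollary}\label{cor:general}
Let $N$ be a normal subgroup of an arbitrary finite group $G$. Let $F/N$ be the Fitting subgroup and $R/N$ the solvable radical of $G/N$. For every $\theta\in\Irr(N)$ there is $\chi\in\Irr(G)$ lying over $\theta$ such that
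$$|G:F|\le k(G/R)\left(\frac{\chi(1)}{\theta(1)}\right)^2.$$
\end{corollary}

\begin{proof}
Lemma~\ref{lem:basic} and Theorem~\ref{thm:subgroup} give $\mu(G/N)\le\mu(R/N)\mu(G/R)\le|F:N|\,k(G/R)$. Now apply Lemma~\ref{lem:reduction}.
\end{proof}

\end{document}
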